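\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\red}{red}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\DD}{\mathfrak{D}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Total linkage of quaternion algebras over function fields of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

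\begin{abstract}
We prove that for every field $F$, of any characteristic, a quaternion algebra over the rational function field $F(x)$ is determined by its separable quadratic subfields. In particular its genus is trivial, which settles an open question on the genus of division algebras. Previous results of this kind required quaternion algebras over $F$ itself to be determined by their subfields. We also show that in characteristic different from $2$ the projective line is the only curve with this property: over the function field of any other curve there are, after a suitable extension of the constants, infinitely many non-isomorphic quaternion algebras with the same quadratic subfields. For conics without a rational point we prove this in all characteristics.

\medskip\noindent
\emph{Mathematics Subject Classification (MSC 2020):} 16K20; 11E81, 14F22, 16K50.
\end{abstract}

\maketitle

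\section{Introduction}

Let $K$ be a field. Two division quaternion $K$-algebras are called \emph{totally linked} if they contain the same quadratic extensions of $K$. The set of isomorphism classes of algebras totally linked with a given algebra $Q$ is known as the \emph{genus} of $Q$ (see \cite{CRR} for a survey). Over a global field the genus has a single element. Over other fields it may be larger: examples in characteristic different from $2$ appear in \cite{GS}, and Meyer \cite{Meyer} showed that the genus can be infinite. Chapman, Dolphin and Laghribi \cite{CDL} constructed examples in characteristic $2$, where separable and inseparable subfields behave independently. They asked over which fields totally linked, or totally separably linked, Pfister forms must be isometric \cite[Question 5.1]{CDL}. For $2$-fold Pfister forms this asks over which fields quaternion algebras are determined by their subfields.

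Rational function fields have been the main test case. Garibaldi and Saltman \cite{GS} treated $\mathbb{Q}(x)$ and many similar fields, and related results were obtained by Krashen and McKinnie \cite{KM}. The Stability Theorem of A.~Rapinchuk and I.~Rapinchuk \cite{RR} states that, in characteristic different from $2$, if all quaternion algebras over $F$ have trivial genus then so do all quaternion algebras over $F(x)$. Its proof compares residues to show that two totally linked algebras differ by a class from $\Br(F)$, and then specializes $x$ and uses the hypothesis on $F$. For algebras defined over $F$ no hypothesis is needed, because the function field of the associated conic is a quadratic extension of $F(x)$ (see \cite{CRR24} for this way of `killing the genus'). Whether some quaternion algebra over some field $F(x)$ has nontrivial genus has remained open; see the introduction of \cite{Tikhonov}.

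In this article we show that there is no such algebra. For every field $F$, two quaternion algebras over $F(x)$ with the same separable quadratic subfields are isomorphic (Theorem \ref{thm:main}). So any pair of totally linked algebras can be told apart after adjoining one variable, and no new pairs appear. Specialization cannot prove this, and we replace it by a parity argument. A quadratic subfield is the function field of a double cover $C$ of the line. If two algebras differ by a nonzero constant class, then the Riemann--Roch theorem, applied to lattices over maximal orders, forces the Euler characteristic of $C$ to have the same parity for all their common subfields. Among all the subfields of one algebra, however, both parities occur. In characteristic $2$ the reduction to a constant class must also take wild ramification into account, and this is done in Section \ref{sec:complete}.

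The use of Euler characteristics to restrict the Brauer classes split by a curve goes back at least to Lichtenbaum \cite{Lichtenbaum}, and the special behaviour of hyperelliptic curves of even genus is known from the work of Coray and Manoil \cite{CM}. For other results on the genus over valued fields and function fields of curves, see \cite{Srimathy}.

Finally, we show that the theorem characterizes the projective line. If $B$ is any other curve over a field $k$ of characteristic different from $2$, then for some extension $F/k$ there is a quaternion algebra of infinite genus over $F(B)$ (Theorem \ref{thm:other}). For conics this also holds in characteristic $2$; we leave open the case of curves of positive genus in that characteristic. The field $F$ is a tower of function fields, as in \cite{GS} and \cite{CDL}. The closest earlier construction is that of Krashen and Lieblich \cite{KL}, who found infinite families of Brauer classes split by the same curves of genus at most $1$.

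\section{Preliminaries on quaternion algebras}

Unless stated otherwise, fields have arbitrary characteristic. We refer to \cite{CTS} for Brauer groups and to \cite{Reiner} for maximal orders and division algebras over complete fields.

We write $\Trd$ and $\Nrd$ for the reduced trace and norm of a quaternion $K$-algebra $Q$, and $[Q]$ for its Brauer class. Let $U/K$ be a separable quadratic extension and $b\in K^\times$. We denote by $(U,b)$ the quaternion algebra $U\oplus Uy$, where $y^2=b$ and conjugation by $y$ induces the nontrivial automorphism of $U$. Every quaternion algebra containing $U$ has this form. We have $[(U,b)]+[(U,b')]=[(U,bb')]$, and $(U,b)$ is split if and only if $b$ is a norm from $U$. As usual we write $(a,b)$ if $U=K(\sqrt a)$, and $[a,b)$ if $K$ has characteristic $2$ and $U=K(z)$ with $z^2+z=a$.

A quadratic field extension splits a division quaternion algebra if and only if it embeds in it. Following \cite{CDL}, we say that $Q$ is \emph{totally separably linked to} $Q'$ if every separable quadratic subfield of $Q$ embeds in $Q'$. We say that $Q$ and $Q'$ are \emph{totally separably linked} if this holds in both directions.

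\begin{lemma}\label{lem:approx}
Let $Q$ be a division quaternion $K$-algebra and let $\widehat K$ be the completion of $K$ at a discrete valuation. Every quadratic \'etale subalgebra of $Q\otimes\widehat K$ is isomorphic to $L\otimes\widehat K$ for some separable quadratic subfield $L$ of $Q$.

In particular, if $Q$ and $Q'$ are totally separably linked, then over $\widehat K$ they are either both split, or both division and totally separably linked.
\end{lemma}
\begin{proof}
The algebra $Q$ is dense in $Q\otimes\widehat K$. By Hensel's Lemma, a small change in the coefficients of a separable quadratic polynomial does not change the $\widehat K$-algebra it defines. This gives the first statement. The second follows, since $Q\otimes\widehat K$ is split if and only if it contains $\widehat K\times\widehat K$.
\end{proof}

By a \emph{curve} over $F$ we mean a smooth projective geometrically integral curve. Let $B$ be a curve, $K=F(B)$ and $L/K$ a quadratic field extension. We denote by $\pi:C_L\to B$ the normalization of $B$ in $L$, and write $C$ for $C_L$ when $L$ is clear. The scheme $C$ is regular and projective, but it need not be smooth or geometrically integral. We identify sheaves on $C$ with their direct images on $B$, and put $\chi(N)=\dim_F H^0(N)-\dim_F H^1(N)$. For vector bundles $N$ and $M$ of rank $2$ on $C$, the Riemann--Roch theorem gives
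\begin{equation}\label{eq:RR}
\chi(N\otimes_{\OO_C}M)=2\chi(N)+2\chi(M)-4\chi(\OO_C).
\end{equation}

\begin{lemma}\label{lem:M}
Let $\alpha\in\Br(F)$ be split by $L$. Then $\alpha$ is split by the residue field of every closed point of $C$. If $\alpha$ is the class of a division quaternion algebra $A$, then there is a vector bundle $M$ of rank $2$ on $C$ with an $\OO_C$-linear right action of $A$, and $\chi(M)\equiv0\bmod4$.
\end{lemma}
\begin{proof}
As $C$ is regular, $\Br(C)\to\Br(L)$ is injective, which gives the first statement. The simple right $A\otimes_FL$-module $V$ has dimension $2$ over $L$. Choose a coherent $\OO_C$-submodule $M_0$ spanning $V$ and put $M=M_0A$. The cohomology groups of $M$ are vector spaces over $A$, so their $F$-dimensions are divisible by $4$.
\end{proof}

Let $\Lambda$ be an $\OO_B$-order in a $K$-algebra and let $V$ be a right module over that algebra, of finite dimension. A \emph{$\Lambda$-lattice} in $V$ is a coherent $\Lambda$-submodule spanning $V$. The intersection of two lattices has finite colength in each of them. This has the following consequence.

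\begin{lemma}\label{lem:lattice}
Suppose that every simple $\Lambda$-module supported at a closed point of $B$ has $F$-dimension divisible by $d$. Then all $\Lambda$-lattices in $V$ have the same Euler characteristic modulo $d$. \qed
\end{lemma}

\section{Quaternion algebras over complete fields}\label{sec:complete}

In this section $K$ is complete for a discrete valuation $v:K^\times\twoheadrightarrow\mathbb{Z}$, with maximal ideal $\mm$ and residue field $\kappa$. We assume that $K$ and $\kappa$ have the same characteristic. A Brauer class is \emph{unramified} if it comes from the valuation ring.

On a division quaternion $K$-algebra $Q$ the function $w=\frac12v\circ\Nrd$ is a valuation, and $v(\Trd p)\geq w(p)$ for all $p\in Q$. The ramification index $e(Q)$ is $1$ or $2$, and the residue algebra $\overline Q$ has dimension $4/e(Q)$ over $\kappa$. We have $e(Q)=2$ if and only if $Q$ has a totally ramified quadratic subfield. This subfield can be taken separable, by a small change of its generator.

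We call $Q$ \emph{tame} if it contains an unramified quadratic extension $U/K$, and \emph{wild} otherwise. Suppose $Q=(U,b)$ is tame. If $v(b)$ is even, then $[Q]$ is unramified and $e(Q)=1$. If $v(b)$ is odd, then $e(Q)=2$ and $\overline Q$ is the residue field of $U$.

Suppose now that $Q$ is wild. As $\overline Q\neq\kappa$ and no element of $\overline Q\setminus\kappa$ is separable over $\kappa$, the characteristic is $2$ and every $p$ with $w(p)\geq0$ has trace in $\mm$. Hence
\[
\delta(Q)=\min_{p\in Q^\times}\bigl(v(\Trd p)-w(p)\bigr)
\]
is positive. This invariant is essentially the height used by Tignol \cite{Tignol}. The polar form of $\Nrd$ is $\Trd(p\bar q)$, where $\bar q$ is the conjugate of $q$. Therefore, for nonzero $p,q\in Q$,
\begin{equation}\label{eq:polar}
v\bigl(\Nrd(p+q)+\Nrd(p)+\Nrd(q)\bigr)>w(p)+w(q).
\end{equation}
We call a basis $p_1,\dots,p_4$ of $Q$ \emph{orthogonal} if $w(\sum\lambda_ip_i)=\min w(\lambda_ip_i)$ for all $\lambda_i\in K$.

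\begin{lemma}\label{lem:orth}
Let $Q$ be wild. Choose $z\in Q$ with $\Trd z=1$ and $w(z)=-\delta(Q)$, and write $Q=K(z)\oplus K(z)y$ as above. Then $1,z,y,zy$ is an orthogonal basis.
\end{lemma}
\begin{proof}
No element of trace $1$ has larger value than $z$. If $\lambda,\mu\in K^\times$ and $w(\lambda+\mu z)>\min(w(\lambda),w(\mu z))$, then $z+\lambda/\mu$ would be such an element. If $\ell,m\in K(z)^\times$ and $w(\ell+my)>\min(w(\ell),w(my))$, then $z\ell^{-1}(\ell+my)$ would be such an element.
\end{proof}

In characteristic $2$, an element of nonzero trace generates a separable quadratic subfield. So if $Q$ is totally separably linked to $Q'$, then for every $p\in Q$ with $\Trd p\neq0$ there is an element of $Q'$ with the same trace and norm. We call it a \emph{counterpart} of $p$.

\begin{lemma}\label{lem:height}
Let $Q$ be totally separably linked to a wild algebra $Q'$. Then $Q$ is wild and $\delta(Q)=\delta(Q')$.
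\end{lemma}
\begin{proof}
Clearly $Q$ is wild, and taking counterparts gives $\delta(Q')\leq\delta(Q)$. By Lemma \ref{lem:orth} there is an orthogonal basis $p_1,\dots,p_4$ of $Q$. Adding small multiples of $z$, we may assume that all $p_i$ have nonzero trace. Let $p_i'\in Q'$ be counterparts. By \eqref{eq:polar} for $Q$ we have
\[
v\Bigl(\sum\lambda_i^2\Nrd(p_i)\Bigr)=2\min w(\lambda_ip_i)
\]
for all $\lambda_i\in K$. By \eqref{eq:polar} for $Q'$, it follows that $p_1',\dots,p_4'$ is an orthogonal basis of $Q'$. As $v(\Trd p_i')\geq w(p_i')+\delta(Q)$ for each $i$, the same inequality holds for every element of $Q'$. Hence $\delta(Q')\geq\delta(Q)$.
\end{proof}

For tame algebras the next result is the comparison of residues used in \cite{GS} and \cite{RR}.

\begin{prop}\label{prop:local}
If $D$ and $D'$ are totally separably linked division quaternion $K$-algebras, then $[D]+[D']$ is unramified.
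\end{prop}
\begin{proof}
Assume first that $D$ is tame. Then $D=(U,b)$ and $D'=(U,b')$ with $U/K$ unramified. The ramification index can be read off from the separable subfields, so $v(b)\equiv v(b')\bmod2$. Hence $[(U,bb')]$ is unramified.

Assume now that $D$ is wild. Then $D'$ is wild, and $\delta(D)=\delta(D')=:\delta$. Choose $z$ and $y$ in $D$ as in Lemma \ref{lem:orth}, and let $z'\in D'$ be a counterpart of $z$. With $a=\Nrd z$ we have $D=[a,b)$ and $D'=[a,b')$, where $y^2=b$ and $y'\in D'$ satisfies $y'^2=b'$ and $y'z'=(z'+1)y'$.

Take $\varepsilon\in K^\times$ of very large value. Let $p,q\in D$ be counterparts of $y'+\varepsilon z'$ and $z'y'+\varepsilon z'$. Both have trace $\varepsilon$, and
\[
\Nrd(p)=b'+\varepsilon^2a,\qquad \Nrd(q)=ab'+\varepsilon^2a .
\]
Thus $\Nrd(zp)+\Nrd(q)=\varepsilon^2(a^2+a)$ has very large value. By \eqref{eq:polar} we get $w(zp+q)>w(zp)=w(p)-\delta$, and hence
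\[
v(\Trd(zp+q))>w(p).
\]
Write $p=\lambda+\varepsilon z+my$ with $\lambda\in K$ and $m\in K(z)$. Then $\Trd(zp)=\lambda+\varepsilon$, so $\Trd(zp+q)=\lambda$ and $v(\lambda)>w(p)$. Since $\Nrd(p)=\Nrd(\lambda+\varepsilon z)+\Nrd(m)b$, it follows that $b'=\Nrd(m)bu$ for some $u\in1+\mm$. Therefore $[D]+[D']$ is the class of $A=[a,u)$.

We may assume that $A$ is division. Every separable quadratic subfield of $D$ splits $D$ and $D'$, so $D$ is totally separably linked to $A$. Let $z_1,y_1$ be the standard generators of $A$. The element $z_1(1+y_1)$ has trace $1$ and norm $a(1+u)$, so its value exceeds $-\delta$. If $A$ were wild we would have $\delta(A)<\delta$, contrary to Lemma \ref{lem:height}. Hence $A=(U,c)$ with $U/K$ unramified.

Finally, $D$ has an element of value $0$ whose residue is inseparable over $\kappa$, and we may assume that its trace is nonzero. Its counterpart in $A$ also has inseparable residue. So $\overline A$ is not the residue field of $U$. Hence $v(c)$ is even and $[A]$ is unramified.
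\end{proof}

\section{Total linkage over rational function fields}\label{sec:line}

Throughout this section $B$ is a curve over $F$ with a closed point $P_0$ of odd degree, and $K=F(B)$. For a closed point $P$ we write $\kappa(P)$ for its residue field, $K_P$ for the completion of $K$, and $D_P=D\otimes_KK_P$.

Let $D$ be a division quaternion $K$-algebra and $\Lambda$ a maximal $\OO_B$-order in $D$. We denote by $S_P$ the quotient of the stalk of $\Lambda$ at $P$ by its radical. If $D_P$ is split then $S_P\simeq M_2(\kappa(P))$. Otherwise $S_P=\overline{D_P}$, and the stalk consists of all elements of $D$ that are integral at $P$ (see \cite[\S\S12, 13 and 17]{Reiner}).

\begin{prop}\label{prop:both}
Assume that $F$ is infinite and that $D_P$ is division for every closed point $P$ of odd degree. Then $\chi(\OO_{C_L})$ takes both even and odd values as $L$ runs over the separable quadratic subfields of $D$.
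\end{prop}
\begin{proof}
The quotient $\Lambda/\OO_B$ is a vector bundle of rank $3$. For all large $j$ its twist by $\OO_B(jP_0)$ is generated by global sections. A general section then vanishes nowhere, and defines a subbundle $\OO_B(-jP_0)\subset\Lambda/\OO_B$. In characteristic $2$ the reduced trace is a nonzero linear form on $\Lambda/\OO_B$, and we may also assume that it does not vanish on this subbundle.

Let $R\subset\Lambda$ be the preimage of the subbundle. It spans a separable quadratic subfield $L$ of $D$, and $R=\Lambda\cap L$. Hence $R$ is a subring of $\OO_{C_L}$, and
\[
\chi(R)=2\chi(\OO_B)-j\deg P_0\equiv j\bmod2 .
\]
At a point of odd degree, $\Lambda$ contains all integral elements of $D$, so $R$ and $\OO_{C_L}$ agree there. Thus $\OO_{C_L}/R$ is supported at points of even degree and has even $F$-dimension. It follows that $\chi(\OO_{C_L})\equiv j\bmod2$.
\end{proof}

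\begin{theorem}\label{thm:constant}
Let $D$ and $D'$ be totally separably linked division quaternion $K$-algebras. If $[D]+[D']$ comes from $\Br(F)$, then $D\simeq D'$.
\end{theorem}
\begin{proof}
Suppose that $D\not\simeq D'$, and let $\alpha\in\Br(F)$ map to $[D]+[D']$. We may take $\alpha$ to be $2$-primary. As $\alpha\neq0$, the field $F$ is infinite. Every separable quadratic subfield $L$ of $D$ splits $\alpha$. By Lemma \ref{lem:M}, all closed points of $C_L$ therefore have even degree. Applying the same lemma to a point above $P_0$ shows that $\alpha$ is the class of a division quaternion $F$-algebra $A$.

We first claim that
\begin{equation}\label{eq:odd}
\text{if $\deg P$ is odd, then $D_P$ and $D'_P$ are division and $e(D_P)=1$.}
\end{equation}
If $D_P$ were split or had ramification index $2$, it would have a quadratic \'etale subalgebra that is split or totally ramified. By Lemma \ref{lem:approx}, some $C_L$ would then have a closed point with residue field $\kappa(P)$, which is impossible. The statement on $D'_P$ follows from the same lemma.

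Next we consider simple modules over $\Lambda$ and over the order $\Gamma=\Lambda\otimes_FA$. Fix a closed point $P$ and put $\kappa=\kappa(P)$.

A simple $\Lambda$-module supported at $P$ is a simple $S_P$-module. Its $\kappa$-dimension is $2$ or $4$, and by \eqref{eq:odd} it is $4$ if $\deg P$ is odd. In all cases its $F$-dimension is divisible by $4$.

A simple $\Gamma$-module supported at $P$ is a simple module over $S_P\otimes_\kappa A_\kappa$. If $S_P$ is a quaternion $\kappa$-algebra, its $\kappa$-dimension is $4$ times the index of $S_P\otimes_\kappa A_\kappa$. Otherwise $S_P$ is a field, and the $\kappa$-dimension is a multiple of $2[S_P:\kappa]$. So the $\kappa$-dimension is always divisible by $4$. Suppose that $\deg P$ is odd. Then $[S_P:\kappa]=4$, so the $\kappa$-dimension is divisible by $8$ unless $S_P\simeq A_\kappa$. In that case $D_P$ is the unramified algebra with residue algebra $A_\kappa$, that is, $D_P\simeq A\otimes_FK_P$. Then $D'_P$ is split, contrary to \eqref{eq:odd}. In all cases, therefore, the $F$-dimension is divisible by $8$.

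By Lemma \ref{lem:lattice}, all $\Lambda$-lattices in $D$ have the same Euler characteristic $c_1$ modulo $4$. The simple algebra $D\otimes_FA$ has only one module of $K$-dimension $8$ up to isomorphism. All $\Gamma$-lattices in this module have the same Euler characteristic $c_2$ modulo $8$.

Now let $L$ be any separable quadratic subfield of $D$, and let $C=C_L$. The product $N=\OO_C\Lambda\subset D$ is a $\Lambda$-lattice. Under left multiplication it is also a vector bundle of rank $2$ on $C$. Let $M$ be the bundle given by Lemma \ref{lem:M}. Then $N\otimes_{\OO_C}M$ is a $\Gamma$-lattice in a module of $K$-dimension $8$. Since $\chi(M)\equiv0\bmod4$, formula \eqref{eq:RR} gives
\[
4\chi(\OO_C)\equiv2c_1-c_2\bmod8 .
\]
So the parity of $\chi(\OO_C)$ does not depend on $L$. In view of \eqref{eq:odd}, this contradicts Proposition \ref{prop:both}.
\end{proof}

\begin{theorem}\label{thm:main}
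Let $F$ be any field. Two totally separably linked division quaternion algebras over $F(x)$ are isomorphic. In particular, every division quaternion algebra over $F(x)$ has trivial genus.
\end{theorem}
\begin{proof}
Let $D$ and $D'$ be two such algebras and take $B=\PP^1_F$. By Lemma \ref{lem:approx} and Proposition \ref{prop:local}, the class $[D]+[D']$ is unramified over every completion $K_P$. A maximal order in an algebra of this class is then an Azumaya algebra, so the class lies in $\Br(\PP^1_F)$. This group equals $\Br(F)$ in every characteristic (see \cite[\S5.6]{CTS}). Now apply Theorem \ref{thm:constant}.
\end{proof}

A purely transcendental extension $K\neq F$ of $F$ is a rational function field in one variable over a subfield. Passing to norm forms as in \cite[\S6.1]{CDL}, we obtain the following.

\begin{cor}
Let $K\neq F$ be a purely transcendental extension of a field $F$. Two anisotropic quadratic $2$-fold Pfister forms over $K$ that become hyperbolic over the same separable quadratic extensions are isometric. \qed
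\end{cor}

\begin{remark}
Inseparable subfields do not suffice in Theorem \ref{thm:main}. If $F$ is perfect of characteristic $2$, then $F(x)$ has only one inseparable quadratic extension, and it splits every quaternion algebra.
\end{remark}

\section{Total linkage over other curves}\label{sec:other}

In this section we prove the following converse to Theorem \ref{thm:main}.

\begin{theorem}\label{thm:other}
Let $B$ be a curve over a field $k$ that is not isomorphic to $\PP^1_k$. Assume that $B$ has genus $0$ or that $k$ has characteristic different from $2$. Then there is a field extension $F/k$ with infinitely many pairwise non-isomorphic totally linked division quaternion algebras over $F(B)$.
\end{theorem}

Theorem \ref{thm:constant} indicates what the examples must look like. On a conic without rational points they may differ by constant classes, but on a curve with a rational point they cannot. We treat the two cases separately.

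In each case we choose an extension $F_0/k$, a subgroup $\BB$ and a subset $\DD$ of $\Br(F_0(B))$, and a class of extensions of $F_0$ that we call \emph{admissible}. This class contains $F_0$ and is closed under unions of chains. In the second case admissible fields carry a valuation, and extensions are understood to extend it. If $E/F$ is a regular extension and $L/F(B)$ is quadratic, then the compositum $L\cdot E$ is a quadratic field extension of $E(B)$.

\begin{lemma}\label{lem:tower}
Assume that for every admissible $F$, every quadratic extension $L/F(B)$ splitting an element of $\DD$ and every $\alpha\in\BB$, there is an admissible regular extension $E/F$ such that $L\cdot E$ splits $\alpha$. Then there is an admissible $F$ such that every quadratic extension of $F(B)$ splitting an element of $\DD$ splits all elements of $\BB$.
\end{lemma}
\begin{proof}
Given $F_i$, well-order the pairs $(L,\alpha)$ over $F_i$ and apply the assumption to each in turn, taking unions at limit ordinals. This gives an admissible regular extension $F_{i+1}$. Let $F=\bigcup F_i$. A quadratic extension of $F(B)$, together with a splitting of an element of $\DD$, is defined over some $F_i$. Hence $F$ has the required property.
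\end{proof}

We use the following facts on Picard schemes from \cite[\S\S8.1, 8.2, 8.4 and 9.2]{BLR}. Suppose that $F$ is algebraically closed in $L$, and let $C=C_L$. Then $C$ is geometrically irreducible. The line bundles of degree $0$ on $C$ are parametrized by a smooth connected commutative algebraic group $\Pic^0_C$. For every extension $E/F$ there is an exact sequence
\[
0\to\Pic(C_E)\to\Pic_{C/F}(E)\xrightarrow{\ \ob\ }\Br(E)\to\Br(C_E).
\]
The Picard stack is a $\mathbb{G}_m$-gerbe over the Picard scheme. Hence on $\Pic^0_C$ the map $\ob$ is evaluation of a class $\theta\in\Br(\Pic^0_C)$.

\subsection{Conics}

Let $B$ be a conic over $k$ without rational points, and let $\beta\in\Br(k)$ be its class. Put $F_0=k(s,t_1,t_2,\dots)$, with independent variables. Let $\BB\subset\Br(F_0)$ be the group generated by the classes of the algebras $(s,t_i)$, or of $[s,t_i)$ in characteristic $2$. It is infinite and consists of classes of quaternion algebras. Each nonzero element is ramified at some $t_i$, so $\beta\notin\BB$. We call $F/F_0$ admissible if $\Br(F_0)\to\Br(F)$ is injective. The kernel of $\Br(F)\to\Br(F(B))$ is $\{0,\beta\}$, so $\BB$ then embeds in $\Br(F(B))$. We take $\DD=\BB\setminus\{0\}$.

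\begin{prop}\label{prop:conic}
These data satisfy the assumption of Lemma \ref{lem:tower}.
\end{prop}
\begin{proof}
Let $F$ be admissible, let $L$ split $\gamma\in\DD$, and let $\alpha\in\BB$ be a class not split by $L$.

Assume first that $L=F'(B)$ with $F'/F$ quadratic. Let $\psi$ be the anisotropic part of the difference of the norm forms of $\alpha$ and of $F'/F$, and put $E=F(\psi)$. The form $\psi$ has dimension $4$. The class $\alpha$ is split by $F'\cdot E$ but not by $E$; see \cite[Propositions 5.2 and 5.3]{CDL} in characteristic $2$ and \cite[(2.1)]{GS} otherwise. Over the function field of the conic of $\alpha$, the quadric of $\psi$ is rational. Hence the kernel of $\Br(F)\to\Br(E)$ lies in $\{0,\alpha\}$, and so it is trivial.

Assume now that $F$ is algebraically closed in $L$, and let $C=C_L$. We first find a point $x\in\Pic^0_C(F)$ such that $\ob(x)$ has order $2$. Let $M$ be the bundle attached to $\gamma$ by Lemma \ref{lem:M}. Over an algebraic closure it is the sum of two copies of a line bundle $Y$. This line bundle defines a point $y\in\Pic_{C/F}(F)$ with $\ob(y)=\gamma$, and $\chi(Y)=\frac12\chi(M)$ is even. Every line bundle on $B_F$ has even degree, so
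\[
\chi(\OO_C)=2\chi(\OO_B)+\deg(\OO_C/\OO_B)
\]
is even. Hence $\deg y=\chi(Y)-\chi(\OO_C)=2d$ for some integer $d$. The class of degree $1$ on $B$ pulls back to a point $y_0\in\Pic_{C/F}(F)$ of degree $2$ with $\ob(y_0)=\beta$. Then $x=y-dy_0$ has degree $0$, and $\ob(x)=\gamma+d\beta$ has order $2$.

Let $E$ be the function field of a Severi--Brauer variety of class $\theta-\alpha$ over $F(\Pic^0_C)$. Over $E$ the class $\alpha$ is the obstruction of the generic point of $\Pic^0_C$. Therefore $L\cdot E$ splits $\alpha$.

Suppose that $\nu\in\Br(F)$ is split by $E$. By Amitsur's theorem, $\nu=m(\theta-\alpha)$ over $F(\Pic^0_C)$ for some integer $m$. As $\Pic^0_C$ is smooth, this equality holds in $\Br(\Pic^0_C)$. Evaluating at $0$ and at $x$ gives $\nu=-m\alpha$ and $m\ob(x)=0$. Hence $m$ is even and $\nu=0$. So $E$ is admissible.
\end{proof}

Let $F$ be the field given by Lemma \ref{lem:tower}. The elements of $\DD$ give infinitely many pairwise non-isomorphic division quaternion $F(B)$-algebras, and all of them have the same quadratic subfields. This proves Theorem \ref{thm:other} in genus $0$.

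\subsection{Curves of positive genus}

Let $B$ have positive genus and let $k$ have characteristic different from $2$. We may assume that $k$ is algebraically closed. Let $J$ be the Jacobian of $B$, and let $\iota:B\to J$ be the Abel--Jacobi map at a point $P_0\in B(k)$. The ring $\End(J)$ does not change under extension of $k$. Fix a line bundle $\epsilon$ of order $2$ on $B$.

For an extension $F/k$ and $u\in F^\times$, let $\mathcal A_u$ be the quaternion Azumaya algebra on $B_F$ defined by $u$ and the \'etale double cover $\OO_B\oplus\epsilon$. Its class $\alpha_u$ has order at most $2$ and vanishes at $P_0$. A square root of $u$ gives an isomorphism of $\mathcal A_u$ with $\End(\OO_B\oplus\epsilon)$. Let $\xi_u\in H^1(F,J)$ be the class of the cocycle that takes the value $\epsilon$ on the automorphisms moving $\sqrt u$, and $0$ on the others. Under the Hochschild--Serre isomorphism $\Br(B_F)\simeq\Br(F)\oplus H^1(F,J)$ defined by $P_0$, the class $\alpha_u$ corresponds to $(0,\xi_u)$.

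Put $F_0=k(a,b)$. Let $v$ be a valuation on $F_0$, trivial on $k$, whose value group is free on $v(a)$ and $v(b)$. Let
\[
\BB=\{\alpha_u\mid u\in F_0^\times,\ v(u-1)>0\},\qquad \DD=[(a,b)]+\BB .
\]
If $u$ is not a square in $F_0$, then $\alpha_u$ is ramified along a divisor of $F_0$ at which $u$ has odd order. Hence $\BB$ is infinite. We call a valued extension $(F,v)$ of $(F_0,v)$ admissible if
\begin{enumerate}[(i)]
\item $v(a)$ and $v(b)$ are linearly independent in $v(F^\times)/2v(F^\times)$;
\item $\BB\to\Br(F(B))$ is injective.
\end{enumerate}
We write $F^h$ for the henselization of $F$ inside a separable closure $F_s$. Every $u$ as above is a square in $F^h$, so $\BB$ vanishes over $F^h(B)$. By (i), the algebra $(a,b)$ is division over $F^h$. As $B$ has a rational point, it remains division over $F^h(B)$.

\begin{lemma}\label{lem:even}
Let $F$ be admissible and let $L/F(B)$ be a quadratic extension splitting an element of $\DD$. Assume that $F$ is algebraically closed in $L$, and let $C=C_L$. Then $\psi\circ\pi^*\in2\End(J)$ for every $F$-homomorphism $\psi:\Pic^0_C\to J_F$.
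\end{lemma}
\begin{proof}
Put $e=\psi\circ\pi^*$. Write $L=F(B)(\sqrt h)$, and let $\sigma$ be the nontrivial automorphism of $L/F(B)$. The field $L\cdot F^h$ splits $(a,b)$, so
\[
h=af_1^2+bf_2^2-abf_3^2\qquad\text{with } f_i\in F^h(B).
\]
Let $w$ be the Gauss valuation on $F_s(B)$ given by the constant model of $B$. Its residue field is $\bar\kappa(B)$, where $\bar\kappa$ is the residue field of $F_s$, and on $F^h(B)$ it has the same value group as $F$. By (i), the nonzero terms in the expression for $h$ have distinct values. Hence $h=cf^2(1+g)$, where $c\in\{a,b,-ab\}$, the elements $f,g$ lie in $F^h(B)$, and $w(g)>0$.

Put $\rho=\sqrt h/(f\sqrt c)\in L\cdot F_s$, so that $\rho^2=1+g$. The valuation $w$ has two extensions to $L\cdot F_s$, both with residue field $\bar\kappa(B)$. Let $w_+$ be the one for which $\rho$ has residue $1$. The extension $F^h(\sqrt c)/F^h$ is ramified, so some element $\tau$ of the inertia group of $F^h$ satisfies $\tau(\sqrt c)=-\sqrt c$. We let $\tau$ act on $L\cdot F_s$, trivially on $L$. Then $\tau\sigma$ fixes $\rho$. Hence it preserves $w_+$ and acts trivially on its residue field.

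Choose a smooth point $c_0\in C(F_s)$. The rational map $p\mapsto\psi([p]-[c_0])$ from $C_{F_s}$ to $J$ is a point $\varphi\in J(L\cdot F_s)$. We compute modulo constant points. As $\psi$ is defined over $F$, we have $\tau\varphi\equiv\varphi$. By the definition of $e$ we have $\varphi+\sigma\varphi\equiv e\circ\iota$.

Since $J$ is proper over $k$, there is a reduction homomorphism $\red:J(L\cdot F_s)\to J(\bar\kappa(B))$ at $w_+$. It takes constant points to constant points and fixes $e\circ\iota$. We have
\[
\red(\sigma\varphi)\equiv\red(\tau\sigma\varphi)=\red(\varphi),
\]
and so $e\circ\iota\equiv2\red(\varphi)$. Every point of $J(\bar\kappa(B))$ is congruent to $e_1\circ\iota$ for a unique $e_1\in\End(J)$. Hence $e\in2\End(J)$.
\end{proof}

\begin{prop}\label{prop:genus}
These data satisfy the assumption of Lemma \ref{lem:tower}.
\end{prop}
\begin{proof}
Let $F$ be admissible, let $L$ split an element of $\DD$, and let $\alpha_u\in\BB$. We construct a smooth connected commutative group $G$ with a homomorphism $\pi^*:J_F\to G$, a $G$-torsor $T$ of class $\pi^*\xi_u$, and a Severi--Brauer scheme $T'\to T$, with the following properties:
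\begin{enumerate}[(a)]
\item $\psi\circ\pi^*\in2\End(J)$ for every $F$-homomorphism $\psi:G\to J_F$;
\item $T'$ has an $F^h$-point;
\item $L\cdot F(T')$ splits $\alpha_u$.
\end{enumerate}

Assume first that $L=F'(B)$ with $F'/F$ quadratic. Let $G$ be the Weil restriction of $J_{F'}$, let $\pi^*$ be the diagonal map, and take $T'=T$. Over $F_s$ a homomorphism $G\to J$ is a pair of endomorphisms of $J$. If it is defined over $F$, these two are equal, which gives (a). Property (b) holds because $\xi_u$ vanishes over $F^h$. Property (c) holds because $\xi_u$ vanishes over $F'\cdot F(T)$.

Assume now that $F$ is algebraically closed in $L$. Take $C=C_L$ and $G=\Pic^0_C$, so that (a) is Lemma \ref{lem:even}. Over $F_s$, choose a square root of $u$. The locally free $\pi^*\mathcal A_u$-modules of rank $2$ are then the bundles $(\OO_C\oplus\pi^*\epsilon)\otimes Y$, with $Y$ a line bundle. The other square root replaces $Y$ by $Y\otimes\pi^*\epsilon$. Hence the modules with $\deg Y=0$ form a $\mathbb{G}_m$-gerbe over a $G$-torsor $T$ of class $\pi^*\xi_u$. By Gabber's theorem (see \cite[\S4.2]{CTS}), the class of this gerbe is represented by a Severi--Brauer scheme $T'\to T$. For any extension $E/F$, the scheme $T'$ has an $E$-point if and only if such a module exists on $C_E$. This gives (c). It also gives (b), as $u$ is a square in $F^h$.

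It remains to show that the regular extension $E=F(T')$ is admissible. By (b) and the smoothness of $T'$, the field $E$ embeds over $F$ in an iterated Laurent series field $F^h((z_1))\cdots((z_n))$. The latter has a valuation extending $v$ with value group $v(F^\times)\times\mathbb{Z}^n$. Its restriction to $E$ satisfies (i).

For (ii) it suffices to show that $H^1(F,J)\to H^1(E,J)$ is injective. Let $W$ be a $J$-torsor with an $E$-point. This point is a rational map from $T'$ to $W$. Abelian varieties contain no rational curves, so the map factors through $T$. It is a morphism by Weil's extension theorem \cite[\S4.4]{BLR}. Over $F_s$, a morphism from a smooth connected group to an abelian variety is a homomorphism followed by a translation. So the map $T\to W$ is equivariant for some $F$-homomorphism $\psi:G\to J_F$, and
\[
[W]=\psi_*[T]=(\psi\circ\pi^*)_*\xi_u .
\]
This class is zero by (a), since $2\xi_u=0$.
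\end{proof}

Let $F$ be the field given by Lemma \ref{lem:tower}. The elements of $\DD$ are pairwise distinct in $\Br(F(B))$ by (ii). They are nonzero because they are nonzero over $F^h(B)$. A quadratic extension of $F(B)$ that splits one of them splits $\BB$, and hence splits all of them. The field $F(\sqrt a)(B)$ is such an extension. So the elements of $\DD$ are the classes of infinitely many totally linked division quaternion algebras. This completes the proof of Theorem \ref{thm:other}.

Combining Theorems \ref{thm:main} and \ref{thm:other} gives the following.

\begin{cor}
For a curve $B$ over a field $k$ of characteristic different from $2$, the following are equivalent.
\begin{enumerate}[$(1)$]
\item For every extension $F/k$, every division quaternion algebra over $F(B)$ has trivial genus.
\item For every extension $F/k$, every division quaternion algebra over $F(B)$ has finite genus.
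\item $B\simeq\PP^1_k$. \qed
\end{enumerate}
\end{cor}

The proof of Theorem \ref{thm:constant} uses modules over orders, and so applies only to $2$-fold Pfister forms. We do not know the answer to the following.

\begin{question}
Let $n\geq3$. Are totally linked $n$-fold Pfister forms over $F(x)$ isometric for every field $F$?
\end{question}

\end{document}
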